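# Model-Free Inference on Treatments over Time under Stationarity Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests for the effect of a policy on one unit observed over time, when the counterfactual is predicted by machine-learning methods. Viviano and Bradic (2023) obtain asymptotic size control for bounded, stationary, $\beta$-mixing data, finitely many learners and differentiable ensemble weights. We construct a randomized test whose size is exactly $\alpha$ for every stationary process, every learner, and all lengths $T_0,T_1$ of the pre- and post-treatment periods. Under mixing, it matches an oracle that knows the null distribution when $T_1=o(T_0)$, and it detects root-$T$ effects when $T_1\propto T_0$. We also determine the cost of this robustness. Against a Gaussian level shift, the unavoidable loss of power has exact order $\min(T_0,T_1)/(T_0+T_1)$. As $\alpha\to0$, we obtain the power envelope explicitly, uniformly over all sample sizes and effect sizes.

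## 1 Introduction

A single unit is observed for $T_0$ periods before a policy starts and for $T_1=T-T_0$ periods afterwards, along with units that are never treated. As in the synthetic control literature (Abadie et al., 2010), the researcher predicts the untreated outcome from the controls and tests whether the effects follow a given trajectory.

The Synthetic Learner of Viviano and Bradic (2023) predicts with an ensemble of regression methods and takes critical values from a block bootstrap. Their main result (Theorem 3.1 and its corollary) concerns the asymptotic size of this test. It assumes stationarity, mixing with $\sum_k k^2\beta(k)<\infty$, bounded data, finitely many learners, Hadamard differentiable weights, and $T_0\propto T\to\infty$. Of these conditions, only stationarity serves to identify the effect. We ask what can be done with it alone.

Our first contribution is a test with size exactly $\alpha$ in finite samples under stationarity, with all the other conditions removed (Theorem 3.1). The test starts the sample at a random date. It then runs a sequence of placebo tests, ending with the real one, and these share a fixed budget of rejections.

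Exact size means little without power, which is our second contribution. When $T_1=o(T_0)$, the test asymptotically takes the same decision as an oracle that knows the null distribution of the statistic. This holds for every $\beta$-mixing process and every alternative (Theorem 4.1). When $T_1\propto T_0$, the test detects effects of order $1/\sqrt{\alpha T}$ (Theorem 4.2).

One would like to lose no power for any $T_1$. Our third contribution shows that this is impossible and measures the loss. In a Gaussian model, the best valid test falls short of the two-sample $z$-test by an amount of exact order $\min(T_0,T_1)/T$ (Theorem 5.1). At small levels, its power is that of the $z$-test multiplied by the probability of locating the treatment date from the data (Theorem 5.2).

Section 2 gives the setup and Section 3 the test. Section 4 studies power, and Section 5 the power envelope. Proofs are in the Appendix.

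### 1.1 Related Work

Andrews (2003) tests for end-of-sample breaks in stationary ergodic data, asymptotically and with $T_1$ fixed. The permutation tests of Chernozhukov et al. (2021) are exact under exchangeability and approximate under mixing. For black-box predictors and one test period, Barber and Pananjady (2026) improve on Oliveira et al. (2024). They bound the size error of split conformal inference by a quantity of order $\min_k\{k/T+\beta(k)\}$ and show that this is sharp for that method. Jiang et al. (2026) avoid sample splitting for stable learners, again with a dependence-driven error. Our test has no size error, and the same quantity enters only its power bound.

Two earlier devices use only stationarity. Besag and Clifford (1989) obtain exact Monte Carlo tests by placing the observation at a random position in a stationary chain. Our random start is their idea, and the test in Section 4.2 is a direct adaptation of it. Harris (2020) and Yuan and Shou (2024) test independence of two series by ranking time shifts. They need shifts in both directions and lose a factor of two in the level. At the end of a sample few forward shifts exist, and the budget is what replaces them.

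The budget comes from online conformal prediction. Our update is a form of adaptive conformal inference (Gibbs and Candès, 2021), and of re-solving in the multisecretary problem (Bray, 2019). Gui et al. (2026) and Liu (2026) enforce such budgets by overriding a base method, and find the resulting cost for i.i.d. data. Their worst-case guarantees concern averages over time rather than one given date. Passing to a random round is the online-to-batch conversion (Cesa-Bianchi et al., 2004). Chen (2023) applies it to synthetic controls by assuming a random treatment date, which we do not assume.

The random walk in Section 5 is familiar from break-date inference (Hinkley, 1970; Elliott and Müller, 2007). To our knowledge, the power envelope under the null of stationarity has not been derived before.

## 2 Setup and Identification

### 2.1 Null Hypothesis and Identification Conditions

The treated unit has potential outcomes $Y_{0t}^0,Y_{0t}^1$. We observe $Y_{0t}=Y_{0t}^0$ for $1\le t\le T_0$ and $Y_{0t}=Y_{0t}^1$ for $T_0<t\le T$. The vector $X_t$ collects control outcomes and covariates, which the policy does not affect. Any training data are counted in $T_0$. For known constants $\tau_t^o$, we test
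$$H_0:\quad Y_{0t}^1-Y_{0t}^0=\tau_t^o\quad\text{for all }t>T_0 .$$
Let $Z_t=(Y_{0t}-\tau_t^o1\{t>T_0\},X_t)$ and $Z_t^0=(Y_{0t}^0,X_t)$. Then $Z_t=Z_t^0$ before treatment, and for all $t$ under $H_0$. We keep the two identification conditions of Viviano and Bradic (2023).

**Assumption 1 (Stationarity).** The process $(Z_t^0)_{t\in\mathbb Z}$ is strictly stationary.

**Assumption 2 (Exogenous timing).** $T_0$ is independent of the potential outcomes and covariates.

We condition on $T_0$ throughout. For the power results only, let $\beta(k)$ be the total variation distance between the joint law of $(Z_t^0)_{t\le0}$ and $(Z_t^0)_{t\ge k}$ and the product of their laws.

### 2.2 Testable Implications

A test is a measurable function $\varphi(Z_1,\dots,Z_T)\in[0,1]$, giving the probability of rejection. We call it *valid* if $\mathbb E\varphi\le\alpha$ for every stationary process.

**Lemma 2.1.** *The following are equivalent.*

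1. *The test $\varphi$ is valid.*
2. *$\mathbb E\varphi\le\alpha$ for every bounded stationary process with geometrically decaying $\beta(k)$.*
3. *For every $n\ge T$ and every sequence $y_1,\dots,y_n$, we have $\sum_{j=0}^{n-T}\varphi(y_{j+1},\dots,y_{j+T})\le\alpha n$.*

The lemma is a standard periodic-approximation argument. Part 3 says that a valid test must respect a rejection budget along every sequence. Part 2 shows that our impossibility results also cover any test that controls size uniformly over the mixing class of Viviano and Bradic (2023).

## 3 Counterfactual Predictions and Hypothesis Testing

Choose an integer $1\le N\le T_0$ and positive probabilities $\omega_1,\dots,\omega_N$ summing to one. Put $M=T_0-N$ and $\Omega_j=\sum_{i\ge j}\omega_i$, with $\Omega_{N+1}=0$.

A *proposal* for date $j$ is any measurable function $b_j\in[0,1]$ of the first $M+j+T_1$ terms of a sequence. It is a tentative test for a policy that starts after period $M+j$. It may train any number of learners $g_i$, form any weights $w$, and evaluate any statistic of the residuals $Y_{0t}-w^\top g(X_t)$. It may also use an independent random seed, as a bootstrap does.

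**Algorithm 1 (Budgeted placebo test).**

1. Draw $J$ with $\mathbb P(J=j)=\omega_j$, independently of the data. Delete the first $N-J$ observations and relabel the rest $\tilde Z_1,\dots,\tilde Z_{M+J+T_1}$. The true policy now corresponds to date $J$.
2. Set $B_1=\alpha$. For $j=1,\dots,J$, compute $b_j$ from $\tilde Z$. Let $\varphi_j$ be the point closest to $b_j$ in the interval
$$\big[(B_j-\Omega_{j+1})/\omega_j,\ B_j/\omega_j\big],$$
and set $B_{j+1}=B_j-\omega_j\varphi_j$.
3. Reject $H_0$ with probability $\varphi_J$.

Here $B_j$ is the remaining budget, and $a_j=B_j/\Omega_j$ is the level that can still be afforded. The proposals may depend on $a_j$, but they are not told $J$.

**Theorem 3.1 (Exact size).** *Let Assumptions 1 and 2 hold. For all $T_0,T_1\ge1$, all $\alpha\in(0,1)$ and all proposals, Algorithm 1 satisfies*
$$\mathbb P(\text{reject}\mid H_0)=\alpha .$$
*Moreover, on every data set, $\varphi_J\ge b_J$ whenever $\sum_{j\le J}\omega_jb_j\le\alpha$.*

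**Corollary (Exact coverage).** *Use the same random draws for every hypothesized trajectory. The set of trajectories that are not rejected contains $(Y_{0t}^1-Y_{0t}^0)_{t>T_0}$ with probability exactly $1-\alpha$.*

Indeed, imposing the true trajectory turns $Z$ into $Z^0$. With $T_1=1$, the same inversion gives an exact prediction set for the next value of any stationary time series.

**Remark 1 (Removing the randomization).** Let $\bar\varphi$ be the rejection probability of Algorithm 1 given the data, run at level $(1-\epsilon)\alpha$. Reject when $\bar\varphi\ge1-\epsilon$. By Markov's inequality, this nonrandomized test is valid, and its type II error is at most $1/\epsilon$ times that of the randomized one.

**Remark 2 (The bootstrap).** Exact size is not attained by the bootstrap test even in the limit. Take one learner with weight one, bounded i.i.d. losses $\ell_t$ with variance $\sigma^2>0$, and $T_1/T\to\lambda\in(0,1)$. Resampling the pooled sample gives the critical value $\sqrt{T_1}\,\bar\ell+\sigma z_\alpha+o_p(1)$, where $\bar\ell$ is the pooled mean and $z_\alpha=\Phi^{-1}(1-\alpha)$. The statistic $T_1^{-1/2}\sum_{t>T_0}\ell_t$, less $\sqrt{T_1}\,\bar\ell$, tends to $\mathcal N(0,(1-\lambda)\sigma^2)$. The size therefore tends to $1-\Phi(z_\alpha/\sqrt{1-\lambda})$, which is about $0.01$ for $\alpha=0.05$ and $\lambda=1/2$.

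## 4 Power Guarantees

We give two choices of proposals. Neither needs a block length or an estimate of the dependence. Let $T_0\ge4$, and let $\hat\theta$ be the output of any training procedure applied to the first $\lfloor T_0/4\rfloor$ terms of $\tilde Z$. For instance, $\hat\theta$ may consist of the learners and their weights.

### 4.1 Short Post-Treatment Periods

Take $N=\lfloor T_0/4\rfloor$ and $\omega_j=2(N+1-j)/\{N(N+1)\}$. Let $S_i=s(\hat\theta;\tilde Z_{i+1},\dots,\tilde Z_{i+T_1})$ be any statistic, such as the sum of squared residuals. Propose
$$b_j=1\{\hat u_j\le a_j\},\qquad \hat u_j=N^{-1}\#\{N\le i<2N:\ S_i\ge S_{M+j}\}.$$

Let $F_\theta$ be the distribution function of $s(\theta;Z_1^0,\dots,Z_{T_1}^0)$. An oracle that knows $F_\theta$ computes the $p$-value $U=1-F_{\hat\theta}(S_{M+J})$ and rejects when $U\le\alpha$. Define
$$\rho=\min_{k\ge1}\Big\{\frac{T_1+k}{T_0}+\beta(k)\Big\}.$$

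**Theorem 4.1 (Oracle property).** *Let Assumptions 1 and 2 hold, and let every $F_\theta$ be continuous. There are a universal constant $C$ and a random variable $\Delta\ge0$, depending only on $J$ and the pre-treatment data, such that:*

1. *$\mathbb E\Delta^2\le C\rho$.*
2. *Whatever the post-treatment data, $\varphi_J=1$ if $U<\alpha-\Delta$, and $\varphi_J=0$ if $U>\alpha+\Delta$.*
3. *Under $H_0$, $\mathbb E\big[|U-\alpha|\,1\{|U-\alpha|\le\Delta\}\big]\le C\rho$.*

By Chebyshev's inequality, under every alternative and for every $t>0$,
$$\mathbb P(\text{reject})\ge\mathbb P(U\le\alpha-t)-C\rho/t^2 .$$
For any $\beta$-mixing process, $\rho\to0$ as soon as $T_1=o(T_0)$. No mixing rate or moment is needed. Part 3 yields a power loss of order $\rho$ when the oracle is a Neyman–Pearson test with a smooth likelihood ratio, as in Theorem 5.1.

### 4.2 Long Post-Treatment Periods

Take $m=\lfloor T_0/4\rfloor$, $N=\min\{m,\lceil T_1/2\rceil\}$ and $\omega_j=1/N$. Let $\ell_t=\ell(\hat\theta;\tilde Z_t)$ be a score, such as the residual or its square. Define
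$$D_j=\sum_{i=1}^N(\ell_{M+j+i}-\ell_{M+j+1-i}),\qquad b_j=1\big\{\#\{1\le i\le N:D_i\ge D_j\}\le\alpha N\big\}.$$
These proposals are admissible because $2N\le T_1+1$.

Put $Z_t^1=(Y_{0t}^1-\tau_t^o,X_t)$ and $\delta(\theta)=\mathbb E\ell(\theta;Z_t^1)-\mathbb E\ell(\theta;Z_t^0)$.

**Theorem 4.2 (Root-$T$ power).** *Let Assumption 2 hold, and let $(Z_t^0,Z_t^1)$ be stationary with mixing coefficients $\beta$. Suppose that for all $\theta$, $k\ge1$ and $e\in\{0,1\}$,*
$$\mathbb E\Big|\sum_{t=1}^k\{\ell(\theta;Z_t^e)-\mathbb E\ell(\theta;Z_t^e)\}\Big|^4\le\sigma^4k^2 .$$
*If $\alpha N\ge1$, then for every $\delta>0$,*
$$\mathbb P(\text{reject})\ge1-\frac{64\sigma^2}{\delta^2\lfloor\alpha N\rfloor}-\mathbb P(\delta(\hat\theta)<\delta)-\beta(m).$$

The moment condition holds for uniformly bounded scores when $\sum_kk\beta(k)<\infty$ (Yokoyama, 1980). It therefore holds under the boundedness and mixing conditions of Viviano and Bradic (2023), applied to both potential outcomes.

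If $\ell$ is the signed residual and the effect exceeds $\tau_t^o$ by a constant $\delta$, then $\delta(\theta)=\delta$ however misspecified the learners are. When $T_1\propto T_0$, the test thus detects effects of order $\sigma/\sqrt{\alpha T}$.

## 5 The Power Envelope

To see how much power any valid test can have, consider a scalar residual series
$$Y_t=\mu+\delta1\{t>T_0\}+\xi_t,\qquad \xi_t\ \text{i.i.d. }\mathcal N(0,1),\quad\delta>0 .$$
Define
$$\Pi=\sup_{\varphi\text{ valid}}\ \inf_{\mu\in\mathbb R}\mathbb E_{\mu,\delta}\varphi,\qquad h=\delta\sqrt{T_0T_1/T}.$$
If size had to be controlled only for i.i.d. $\mathcal N(\mu,1)$ data, the best power would be that of the two-sample $z$-test, $\Phi(h-z_\alpha)$.

### 5.1 Fixed Level

**Theorem 5.1.** *Fix $\alpha\in(0,1/2)$ and $h>0$. There are constants $c,C>0$, depending only on $(\alpha,h)$, such that for all $T_0,T_1\ge1$,*
$$c\,\frac{\min(T_0,T_1)}{T}\ \le\ \Phi(h-z_\alpha)-\Pi\ \le\ C\,\frac{\min(T_0,T_1)}{T}.$$
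*The upper bound is achieved by the test of Section 4.1, run in reverse time if $T_1>T_0$.*

Thus validity under stationarity is asymptotically free if and only if one of the two periods is a vanishing fraction of the sample.

### 5.2 Small Levels

Let $W$ be a two-sided standard Brownian motion. Define
$$R_\delta=\#\{k\in\mathbb Z:W(k\delta^2)\ge|k|\delta^2/2\},\qquad \Psi_\delta(x)=\mathbb Ef_x(R_\delta),$$
where $f_x(i)=\min\{1,(x-i+1)_+\}$. The variable $R_\delta$ is the rank of the true break date when all dates are ordered by likelihood. For integer $x$, $\Psi_\delta(x)$ is the probability that the true date is among the $x$ most likely ones.

**Theorem 5.2.**
$$\lim_{\alpha\to0}\ \sup_{T_0,T_1\ge1,\ \delta>0}\Big|\,\Pi-\Phi(h-z_\alpha)\,\Psi_\delta\big(\alpha\max(T_0,T_1)\big)\Big|=0 .$$

To reject, one must both detect a shift and place it within a set of $\alpha\max(T_0,T_1)$ dates. The second requirement arises because a stationary process can itself shift at random times.

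The formula also shows that the rate in Theorem 4.2 is optimal. Lemma D.1 gives $\Psi_\delta(x)\to0$ when $\delta^2x\to0$. Hence, as $\alpha\to0$, every valid test has vanishing worst-case power when $\delta=o(1/\sqrt{\alpha T})$.

## 6 Discussion

Stationarity and exogenous timing suffice for exact inference with arbitrary learners. Time fixed effects can be handled by first subtracting the average of the controls, as Viviano and Bradic (2023) do, since Theorem 3.1 needs only the transformed series to be stationary.

The guarantee has a real cost when the post-treatment period is long. The detectable effect is then of order $1/\sqrt{\alpha T}$, against $\sqrt{\log(1/\alpha)/T}$ for the $z$-test. A researcher who trusts that the series mixes quickly may prefer an asymptotic test in that case.

Two questions remain open. For fixed $\alpha$ and $T_1\propto T_0$, we have found the loss of power only up to constants. Also, the test that attains Theorem 5.2 uses $\delta$ and the noise variance, whereas those of Section 4 do not.

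---

# Appendix

## A Proofs of the Results in Sections 2 and 3

### A.1 Proof of Lemma 2.1

(1)⇒(3). Extend $y$ periodically and shift it by a uniform phase. The result is stationary, and $n\,\mathbb E\varphi$ is at least the sum in (3).

(3)⇒(1). Taking expectations gives $(n-T+1)\mathbb E\varphi\le\alpha n$. Let $n\to\infty$.

(1)⇒(2) is immediate.

(2)⇒(1). Given a stationary process, cut $\mathbb Z$ between consecutive integers independently with probability $\epsilon$. Fill each interval with an independent copy of the process, and truncate the coordinates at a large constant. The new process is bounded and stationary, with $\beta(k)\le(1-\epsilon)^k$. The law of its first $T$ terms can be made arbitrarily close to the original in total variation. ∎

### A.2 Proof of Theorem 3.1

Condition on any random seed, and run the recursion up to $j=N$ on an arbitrary sequence. If $0\le B_j\le\Omega_j$, the interval in step 2 contains $a_j\in[0,1]$. So $\varphi_j$ lies between $b_j$ and $a_j$, and $0\le B_{j+1}\le\Omega_{j+1}$. By induction $B_{N+1}=0$. That is,
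$$\sum_{j=1}^N\omega_j\varphi_j=\alpha\quad\text{on every sequence.}$$
Each $\varphi_j$ is a fixed function of the first $M+j+T_1=T-N+j$ terms. Under $H_0$, stationarity gives
$$\mathbb P(\text{reject})=\sum_j\omega_j\,\mathbb E\varphi_j(Z^0_{N-j+1},\dots,Z^0_T)=\mathbb E\sum_j\omega_j\varphi_j(Z^0_1,\dots,Z^0_{T-N+j})=\alpha .$$

For the last claim, suppose first that $\varphi_i>b_i$ for some $i<J$. Then $\varphi_i$ is the left endpoint of its interval, so $B_{i+1}=\Omega_{i+1}$ and all later $\varphi_j$ equal one. Otherwise $B_J\ge\alpha-\sum_{i<J}\omega_ib_i\ge\omega_Jb_J$. The right endpoint is then at least $b_J$, so $\varphi_J\ge b_J$. ∎

## B Proofs of the Results in Section 4

We use two classical facts.

- *Coupling* (Berbee, 1979). Let the joint law of two Euclidean random vectors $V,V'$ be within total variation $b$ of the product of their laws. On an extended space there is a copy of $V'$ that is independent of $V$ and differs from $V'$ with probability at most $b$.
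- *The DKW inequality* (Massart, 1990). For $n$ i.i.d. variables, $\mathbb P(\|\hat F-F\|_\infty>t)\le2e^{-2nt^2}$. Hence $\mathbb E\|\hat F-F\|_\infty^2\le1/n$.

### B.1 Proof of Theorem 4.1

Let $k$ attain the minimum in $\rho$, and put $d=T_1+k$. If $d>N$, then $\rho\ge1/4$ and $\Delta=1$ works. Assume $d\le N$, and note that $d/N+\beta(k)\le7\rho$. Define
$$x_j=a_j-\alpha,\qquad \eta_j=\frac{\omega_j}{\Omega_j}=\frac2{N+2-j},\qquad j'=\max(j-d,1),\qquad\Gamma_j=2d\eta_j,$$
and $u_j=1-F_{\hat\theta}(S_{M+j})$. Let
$$\varepsilon=\sup_y\big|N^{-1}\#\{N\le i<2N:S_i\ge y\}-1+F_{\hat\theta}(y)\big|,$$
so that $|\hat u_j-u_j|\le\varepsilon\le1$. Also $\sum_j\omega_j\eta_j\le4/N$.

**Step 1: deterministic facts.** For $j<N$,
$$\Omega_{j+1}(a_{j+1}-a_j)=\omega_j(a_j-\varphi_j).\tag{B.1}$$
Hence $|a_{j+1}-a_j|\le\min\{1,2/(N-j)\}\le2\eta_j$. Since $\eta_j$ is increasing, $|a_j-a_{j'}|\le\Gamma_j$.

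The interval in Algorithm 1 equals $[1-(1-a_j)/\eta_j,\ a_j/\eta_j]$. Therefore
$$\varphi_j<b_j\ \Rightarrow\ a_j<\eta_j,\qquad\qquad\varphi_j>b_j\ \Rightarrow\ a_j>1-\eta_j.\tag{B.2}$$

Set $\Delta_j=\min\{1,|x_{j'}|+\Gamma_j+\eta_j+\varepsilon\}$ and $\Delta=\Delta_J$. If $u_j<\alpha-\Delta_j$, then $0\le\hat u_j<a_j-\eta_j$. So $b_j=1$, and $\varphi_j=1$ by (B.2). If $u_j>\alpha+\Delta_j$, then $1\ge\hat u_j>a_j+\eta_j$, and likewise $\varphi_j=0$. This proves part 2.

Because $M\ge3N$ and $d\le N$, the variables $\hat\theta,\varepsilon,a_{j'}$ depend only on observations up to index $M+j-k$. In particular $\Delta$ depends only on $J$ and pre-treatment data.

For parts 1 and 3, stationarity lets us run the recursion on $Z_1^0,Z_2^0,\dots$ and average over $j$ with weights $\omega_j$. The statistic $S_{M+j}$ uses observations from index $M+j+1$ on. Hence:

$(\ast)$ The law of $(a_{j'},\varepsilon,u_j)$ is within total variation $\beta(k)$ of the law obtained by replacing $u_j$ with an independent uniform variable.

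**Step 2: calibration error.** Set aside the first $d$ indices in $[N,2N)$, and split the rest into residue classes modulo $d$. Within a class, the windows are at distance at least $k$ from each other and from the training sample.

Apply the coupling to these windows one after another. This gives i.i.d. windows, independent of $\hat\theta$, each differing from the original with probability at most $\beta(k)$. The fraction of mismatched windows has second moment at most $\beta(k)$. So a class of size $n_c$ has mean squared uniform error at most $2/n_c+2\beta(k)$. By convexity,
$$\mathbb E\varepsilon^2\le\frac dN+\sum_c\frac{n_c}N\Big(\frac2{n_c}+2\beta(k)\Big)\le\frac{3d}N+2\beta(k).$$

**Step 3: the level stays near $\alpha$.** We have $x_1=0$ and $\varphi_N=a_N$. Summation by parts and (B.1) give
$$\sum_{j\le N}\omega_jx_j^2=\sum_{j<N}\Omega_{j+1}(x_{j+1}^2-x_j^2)\le\sum_{j\le N}\omega_j\{2x_j(a_j-\varphi_j)+2\eta_j\}.\tag{B.3}$$
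By (B.2), $x_j(b_j-\varphi_j)\le\eta_j$. Thus
$$x_j(a_j-\varphi_j)\le x_{j'}(a_{j'}-b_j)+2\Gamma_j+\eta_j .$$
Moreover,
$$1\{u_j\le a_{j'}-\Gamma_j-\varepsilon\}\le b_j\le1\{u_j\le a_{j'}+\Gamma_j+\varepsilon\}.$$
Use the lower bound when $x_{j'}\ge0$ and the upper bound otherwise. Then $(\ast)$ yields
$$\mathbb E[x_{j'}(a_{j'}-b_j)]\le\mathbb E[|x_{j'}|(\Gamma_j+\varepsilon)]+2\beta(k)\le\mathbb E[|x_j|\varepsilon]+2\Gamma_j+2\beta(k).$$
Let $V=\sum_j\omega_j\mathbb Ex_j^2$. Insert these bounds in (B.3) and use $2|x|\varepsilon\le x^2/2+2\varepsilon^2$:
$$V\le V/2+2\mathbb E\varepsilon^2+C\{d/N+\beta(k)\}.$$
By Step 2, $V\le C\rho$.

**Step 4: conclusion.** We have $\Delta_j\le|x_j|+\varepsilon+\min\{1,3\Gamma_j\}$, so $\Delta_j^2\le3(x_j^2+\varepsilon^2+3\Gamma_j)$. Averaging proves part 1. By $(\ast)$,
$$\mathbb E\big[|u_j-\alpha|1\{|u_j-\alpha|\le\Delta_j\}\big]\le\mathbb E\Delta_j^2+\beta(k),$$
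and averaging proves part 3. ∎

### B.2 Proof of Theorem 4.2

At most $\alpha N$ proposals equal one, as is seen from the proposed date with the smallest $D_j$. Hence $\varphi_J\ge b_J$ by Theorem 3.1.

All scores in use are at distance at least $m$ from the training sample. At a cost of $\beta(m)$ in probability, we may therefore treat $\hat\theta$ as independent of the observations that are scored. Fix $J$ and $\hat\theta=\theta$ with $\delta(\theta)\ge\delta$.

Let $k\ne0$ with $1\le J+k\le N$. The difference $D_J-D_{J+k}$ has mean $|k|\delta(\theta)$. Its centered part consists of three sums of $|k|$ consecutive centered scores, with coefficients of absolute values $1,2,1$. Each sum lies on one side of the treatment date. The centered part thus has $L^4$ norm at most $4\sigma\sqrt{|k|}$.

With $A=16\sigma^2/\delta^2$, Markov's inequality gives $\mathbb P(D_{J+k}\ge D_J)\le\min\{1,A^2/k^2\}$. Summing over $k$,
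$$\mathbb E\,\#\{i\ne J:D_i\ge D_J\}\le2\int_0^\infty\min\{1,A^2/y^2\}\,dy=4A .$$
If $b_J=0$, this count is at least $\lfloor\alpha N\rfloor$. That event has probability at most $4A/\lfloor\alpha N\rfloor$. ∎

## C Proof of Theorem 5.1

Time reversal, sign change and translation preserve stationarity. So here and in Appendix D we may assume $T_1\le T_0$. Write $z=z_\alpha$, and define
$$v_t=\sqrt{T/(T_0T_1)}\,\big(1\{t>T_0\}-T_1/T\big),\qquad G=\langle v,Y\rangle .$$
The vector $v$ has unit length and $|v_t|\le T_1^{-1/2}$. The likelihood ratio of the alternative against i.i.d. $\mathcal N(\mu+\delta T_1/T,1)$ data is $\Lambda=e^{hG-h^2/2}$.

### C.1 Upper bound on the loss

If $T_0<4$ the claim is trivial. Otherwise use Section 4.1, with $s$ the sum over the window. This test does not depend on $(\mu,\delta)$.

Let $P$ be the i.i.d. $\mathcal N(\mu,1)$ law, for which $\rho\le4T_1/T$. The oracle $\varphi^*=1\{U\le\alpha\}$ has power $\Phi(h_1-z)$, where $h_1=\delta\sqrt{T_1}\in[h,\sqrt2h]$. The likelihood ratio of the alternative against $P$ is
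$$\Lambda_1(U)=\exp\{h_1\Phi^{-1}(1-U)-h_1^2/2\}.$$
Both tests have size exactly $\alpha$, so
$$\mathbb E_{\mu,\delta}(\varphi^*-\varphi_J)=\mathbb E_P\big[(\varphi^*-\varphi_J)\{\Lambda_1(U)-\Lambda_1(\alpha)\}\big].$$

On $\{U\ge\alpha/2\}$ we have $|\Lambda_1(U)-\Lambda_1(\alpha)|\le C|U-\alpha|$. This region contributes at most $C\rho$, by parts 2 and 3 of Theorem 4.1.

On $\{U<\alpha/2\}$ the integrand is at most $\Lambda_1(U)1\{\Delta>\alpha/2\}$. Since $\Delta$ uses no post-treatment data, its expectation is $P(\Delta>\alpha/2)\le C\rho$.

### C.2 Lower bound on the loss

Choose $\mu=-\delta T_1/T$, so that the alternative is $Q=\mathcal N(hv,I)$. Let $P_0=\mathcal N(0,I)$. Let $v^{(j)}$, $j\in\mathbb Z/T\mathbb Z$, be the cyclic shifts of $v$, and put
$$r_j=\langle v,v^{(j)}\rangle,\qquad\bar r=T^{-1}\sum_jr_j^2 .$$
For $|j|\le T_1/4$ we have $r_j=1-|j|T/(T_0T_1)\ge1/2$. Hence $\bar r\ge T_1/(16T)$.

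Let $P_1$ be the uniform mixture of the laws $\mathcal N(\pm v^{(j)},I)$. It is the law of white noise plus a periodic signal with random phase and sign, so it is stationary. Its density with respect to $P_0$ is
$$L=T^{-1}\sum_je^{-1/2}\cosh\langle v^{(j)},Y\rangle .$$
Write $\partial_v$ for the derivative in direction $v$. Then
$$\mathbb E_0(L-1)^2=\frac1T\sum_j(\cosh r_j-1)\le\bar r,\qquad\mathbb E_0(\partial_vL)^2\le\sinh(1)\Big(\frac1T\sum_j|r_j|\Big)^2\le2\bar r.\tag{C.1}$$
Also, with $c_1=z\Phi'(z)/(2\sqrt e)>0$,
$$P_1(G>z)-\alpha=\frac1T\sum_j\int_0^{|r_j|}\Phi'(z)e^{-s^2/2}\sinh(zs)\,ds\ge c_1\bar r.\tag{C.2}$$

Let $\zeta=\epsilon(L-1)$ with $\epsilon\in(0,1)$, and let $\kappa=e^{hz-h^2/2}$. The mixture $(1-\epsilon)P_0+\epsilon P_1$ is stationary, so a valid test has $\mathbb E_0[\varphi(1+\zeta)]\le\alpha$. Therefore
$$\mathbb E_Q\varphi\le\kappa\alpha+\mathbb E_0(\Lambda-\kappa-\kappa\zeta)_+ .$$
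Apply the inequality $(a-b)_+\le(a-b)1\{a>0\}+|b|1\{|a|\le|b|\}$, with $a=\Lambda-\kappa$ and $b=\kappa\zeta$. Together with (C.2), it gives
$$\mathbb E_Q\varphi\le\Phi(h-z)-\kappa\epsilon c_1\bar r+\kappa\,\mathbb E_0\big[|\zeta|\,1\{|e^{h(G-z)}-1|\le|\zeta|\}\big].\tag{C.3}$$

We bound the last expectation. The event $|\zeta|>1/2$ contributes at most $2\mathbb E_0\zeta^2\le2\epsilon^2\bar r$. On its complement, the indicator forces $|G-z|\le2|\zeta|/h\le1/h$.

Write $Y=Gv+Y^\perp$, with $G$ and $Y^\perp$ independent under $P_0$. Put $\bar\zeta=\sup_{|g-z|\le1/h}|\zeta(gv+Y^\perp)|$. The remaining contribution is at most
$$\mathbb E_0\big[\bar\zeta\,1\{|G-z|\le2\bar\zeta/h\}\big]\le(4/h)\,\mathbb E_0\bar\zeta^2 .$$
On the fixed interval $|g-z|\le1/h$, any smooth $f$ satisfies $\sup f^2\le C\int(f^2+f'^2)$, and the normal density is bounded below. So (C.1) gives $\mathbb E_0\bar\zeta^2\le C\epsilon^2\bar r$.

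Thus (C.3) is at most $\Phi(h-z)-\kappa\bar r(c_1\epsilon-C\epsilon^2)$. Choosing $\epsilon$ small, depending only on $(\alpha,h)$, completes the proof. ∎

## D Proof of Theorem 5.2

### D.1 An Auxiliary Lemma

For $A>1$, let $r=\lfloor A/\delta^2\rfloor$ and
$$e(A)=2/\sqrt A+\mathbb P\big(W(u)\ge|u|/4\text{ for some }|u|\ge\sqrt A\big).$$
Then $e(A)\to0$ as $A\to\infty$.

**Lemma D.1.** *Let $K$ be uniform on $\{-r,\dots,r\}$, and let $V_t=\mu+\delta1\{t>K\}+\xi_t$ for $-r<t\le r$.*

1. *If functions $\psi_j(V)\in[0,1]$ satisfy $\sum_{|j|\le r}\psi_j\le x$ everywhere, then $\mathbb E\psi_K(V)\le\Psi_\delta(x)+e(A)$.*
2. *$\Psi_\delta$ is nondecreasing and concave, and $\Psi_\delta(x)\le x$. In particular, $\Psi_\delta(tx)\ge t\Psi_\delta(x)$ for $t\in[0,1]$.*
3. *$\Psi_\delta(x)\to0$ whenever $\delta^2x\to0$.*

*Proof.* We have $\mathbb E\psi_K=\mathbb E\sum_j\psi_j\,\mathbb P(K=j\mid V)$. This is maximized by giving weight $f_x(i)$ to the $i$-th most likely date. The maximum is concave in $x$. It equals $\mathbb Ef_x(R')$, where $R'$ is the likelihood rank of $K$.

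The log likelihood ratio of date $K+k$ against date $K$ is $W(k\delta^2)-|k|\delta^2/2$, for a Brownian motion $W$ independent of $K$. So $R'$ is the count defining $R_\delta$, restricted to $|K+k|\le r$.

An omitted $k$ has $|k|\ge r-|K|+1$. This lower bound exceeds $\sqrt A/\delta^2$ except with probability at most $2/\sqrt A$. Hence $\mathbb P(R'\ne R_\delta)\le e(A)$, which proves part 1. Letting $A\to\infty$ gives concavity, and the rest of part 2 is immediate from the definition.

For part 3, pass to a subsequence. If $x\to0$, use part 2. Otherwise $\delta\to0$ and $\delta^2(x+1)\to0$. The open set $\{u:W(u)>|u|/2\}$ is almost surely nonempty, so $\liminf\delta^2R_\delta>0$ almost surely. Thus $\Psi_\delta(x)\le\mathbb P(R_\delta<x+1)\to0$. ∎

Now take any sequence of problems with $\alpha\to0$. Passing to a subsequence, assume that
$$h-z\to\nu\in[-\infty,\infty],\qquad T_1/T_0\to\lambda\in[0,1],\qquad\Psi_\delta(\alpha T_0)\to\pi .$$
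We must show that $\Pi\to\Phi(\nu)\pi$. If $\nu=-\infty$, this follows from the Neyman–Pearson bound $\Pi\le\Phi(h-z)$.

So let $\nu>-\infty$. Then $\delta^2T_1\ge h^2\to\infty$. Fix $A>1$ and $\epsilon\in(0,1/4)$, and note that $r=o(T_1)$. We will use $\alpha\le e^{-z^2/2}$.

### D.2 Upper Bound

Let $\varphi$ be valid. Generate $Y_t=\mu+\delta1\{t>T_0+K\}+\xi_t$ for $-r<t\le T+r$, with $K$ as in Lemma D.1. Put $\psi_j=\varphi(Y_{j+1},\dots,Y_{j+T})$. Then $\mathbb E\psi_K=\mathbb E_{\mu,\delta}\varphi$.

Call $(T_0-r,T_0+r]$ the *zone*. The observations outside the zone are independent of $K$ and of those inside it.

**Case $\nu=\infty$.** Let $\bar\psi_j^\mu(y)$ be the expectation of $\psi_j$ over the outside observations when the zone is set equal to $y$. Put $H=T_0+2r$ and fix an integer $q\ge1$.

Build a random staircase on $(0,(q+1)H]$ as follows. For $s=1,\dots,q$, fill $(sH-r,sH+r]$ with an arbitrary vector $y_s$. Fill the $q+1$ remaining stretches with independent normal variables of variance one and means $0,\delta,\dots,q\delta$, in that order.

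For $|j|\le r$, the window $(sH+j-T_0,\ sH+j+T_1]$ meets no inserted vector other than $y_s$. All these windows are distinct. Taking expectations in Lemma 2.1(3),
$$\sum_{s=1}^q\sum_{|j|\le r}\bar\psi_j^{(s-1)\delta}(y_s)\le\alpha(q+1)H .$$
The $y_s$ are arbitrary. So for some $s$ we have $\sup_y\sum_j\bar\psi_j^{(s-1)\delta}(y)\le\alpha H(1+1/q)$.

Apply Lemma D.1 with $\mu=(s-1)\delta$, and let $q\to\infty$. This gives $\Pi\le\Psi_\delta(\alpha H)+e(A)$. Since $H/T_0\to1$, concavity yields $\limsup\Pi\le\pi+e(A)$.

**Case $\nu$ finite.** We have $\Lambda\le e^{(z-\epsilon)^2/2}$ on $\{G\le z-\epsilon\}$. Hence, uniformly in $\varphi$,
$$\mathbb E_{\mu,\delta}[\varphi\,1\{G\le z-\epsilon\}]\le\alpha e^{(z-\epsilon)^2/2}\to0 .$$

Let $G_K=h+\sum_{t=1}^Tv_t\xi_{t+K}$ be the statistic $G$ computed in window $K$. Let $G'=h+\sum v_t\xi_t$, summed over the $t\in[1,T]$ outside the zone. Then $G'$ is a function of the outside observations, and $\mathbb E(G_K-G')^2\le4r/T_1\to0$.

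Lemma 2.1(3) gives $\sum_j\psi_j\le\alpha(T+2r)$ for all data. Apply Lemma D.1 conditionally on the outside observations:
$$\Pi\le\mathbb P(G'>z-2\epsilon)\,\{\Psi_\delta(\alpha(T+2r))+e(A)\}+o(1).$$
If $\lambda=0$, the $\Psi_\delta$ term tends to $\pi$. If $\lambda>0$, then $\delta^2\alpha(T+2r)=O(\alpha z^2)\to0$, and the term tends to zero. In both cases $\limsup\Pi\le\Phi(\nu+2\epsilon)\pi+e(A)$.

Letting $A\to\infty$ and $\epsilon\to0$ proves the upper bound.

### D.3 Lower Bound

We may assume $\pi>0$. By Lemma D.1, both $\alpha T_0$ and $\alpha\delta^2T_0$ are then bounded away from zero, and so $T_0\to\infty$. Put
$$m=\lceil\epsilon T_0\rceil,\qquad n=\min(T_1,m),\qquad N=T_0-2m,\qquad x=(1-\epsilon)\alpha N .$$
Run Algorithm 1 with $\omega_j=1/N$, so that $M=2m$. Let $\hat\mu$ be the mean of $\tilde Y_1,\dots,\tilde Y_m$, and define
$$G_j=\frac{n^{-1}\sum_{t=1}^n\tilde Y_{M+j+t}-\hat\mu}{\sqrt{1/n+1/m}},\qquad L_i=\sum_{t\le M+i}(\hat\mu+\delta/2-\tilde Y_t).$$
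Propose
$$b_j=1\{G_j>z+\epsilon\}\,f_x(\hat R_j),\qquad\hat R_j=\#\{i:|i-j|\le n,\ L_i\ge L_j\}.$$
The test is valid by Theorem 3.1, and its power does not depend on $\mu$. Condition on $J$. All estimates below are uniform in $J$.

**The budget suffices.** Among any $n$ consecutive dates, the one with the $i$-th largest $L_j$ has $\hat R_j\ge i$. So the dates $J-n<j\le J$ contribute at most $\sum_if_x(i)=x$ to $\sum_{j\le J}b_j$.

For $j\le J-n$, the variable $G_j$ is standard normal. These dates contribute at most $N\{1-\Phi(z+\epsilon)\}=o(\alpha N)$ in expectation. Hence $\sum_{j\le J}b_j\le\alpha N$ with probability tending to one. By Theorem 3.1, the power is at least $\mathbb Eb_J-o(1)$.

**Detection.** We have $G_J\sim\mathcal N(h',1)$, where
$$h'^{-2}=\delta^{-2}(1/n+1/m)\le h^{-2}+2/(\epsilon\delta^2T_0)=h^{-2}+O(\alpha).$$
Since $\alpha z^3\to0$, it follows that $\liminf(h'-z)\ge\nu$. Also $\delta^2n\ge h'^2\to\infty$, so $r=o(n)$ and $r=o(m)$.

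Let $G''$ be $G_J$ with the noise terms of the first $r$ treated observations removed. Then $\mathbb E(G_J-G'')^2\le r/n\to0$.

**Location.** For $|k|\le n$, and a Brownian motion $W$ independent of $\hat\mu$,
$$\delta(L_{J+k}-L_J)=W(k\delta^2)-|k|\delta^2/2+k\delta(\hat\mu-\mu).$$
Let $R''$ be the count $\hat R_J$ restricted to $|i-J|\le r$. Since $(\hat\mu-\mu)/\delta\to0$ in probability, $\mathbb P(\hat R_J\ne R'')\le e(A)+o(1)$.

The count $R''$ is a function of $2r$ noise variables, each shifted by $\mu-\hat\mu$. These noise variables are independent of $(\hat\mu,G'')$. Removing the shift changes their conditional law by at most $\sqrt{2r}\,|\hat\mu-\mu|$ in total variation, and this has mean $O(\sqrt{r/m})\to0$. Without the shift, $R''$ is stochastically at most $R_\delta$.

Combining these estimates,
$$\mathbb Eb_J\ge\mathbb P(G''>z+2\epsilon)\,\Psi_\delta(x)-e(A)-o(1).$$
We have $x/(\alpha T_0)\to(1-\epsilon)(1-2\epsilon)$, so concavity gives
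$$\liminf\Pi\ge(1-\epsilon)(1-2\epsilon)\,\Phi(\nu-2\epsilon)\,\pi-e(A).$$
Letting $A\to\infty$ and $\epsilon\to0$ completes the proof. ∎
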